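# Bisections of Tree-Like Graphs by Majority Vote

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons (2017) bounded the minimum and maximum bisection of graphs that converge locally to a regular tree. He took the sign of a Gaussian wave function and then improved it locally. We give a short, self-contained proof of his theorem, strict inequalities included, that needs neither the wave function nor an improvement step. The edges receive Gaussian signs, and each vertex follows the majority of its edges. For cubic graphs, the same argument replaces the constant 0.1623 by 0.1404.

## §1. Introduction

Let $G=(V,E)$ be a finite simple graph. A **bisection** of $G$ is a map $\tau\colon V\to\{\pm1\}$ with $\big|\sum_x\tau(x)\big|\le1$. Its **size** is the number of edges whose endpoints have different signs.

Fix $d\ge3$, and let $\mathbb T_d$ be the $d$-regular tree. Call a vertex $x$ **$R$-good** if the subgraph induced on the vertices within distance $R$ of $x$ is isomorphic, as a rooted graph, to the ball of radius $R$ in $\mathbb T_d$. Finite graphs $G_n=(V_n,E_n)$ have **random weak limit** $\mathbb T_d$ if, for every $R$, the proportion of $R$-good vertices tends to 1. Examples are $d$-regular graphs of growing girth and, almost surely, random $d$-regular graphs. For such a sequence, put

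$$
\mathsf{MinBi}:=\limsup_{n\to\infty}\ \min_\tau\frac{\mathrm{size}(\tau)}{|V_n|},
\qquad
\mathsf{MaxBi}:=\liminf_{n\to\infty}\ \max_\tau\frac{\mathrm{size}(\tau)}{|V_n|},
$$

where $\tau$ ranges over the bisections of $G_n$. Write $\rho_d:=2\sqrt{d-1}/d$.

For random regular graphs, Bollobás (1988) and Alon (1997) showed that $d/4-\mathsf{MinBi}$ has order $\sqrt d$ for large $d$, and Dembo, Montanari and Sen (2017) found the asymptotic constant. Lyons (2017, Theorem 4.1) proved bounds for every $d\ge3$ and every sequence as above whose average degree tends to $d$:

$$
\mathsf{MinBi}<\frac d{2\pi}\arccos\rho_d,
\qquad
\mathsf{MaxBi}>\frac d{2\pi}\arccos(-\rho_d).
\tag{1.1}
$$

His proof rests on the Gaussian wave function of Csóka, Gerencsér, Harangi and Virág (2015) and on their theorem that it is a limit of factors of IID. The sign of the wave gives (1.1) with weak inequalities. Strictness comes from a second stage, in which selected vertices change sides; its analysis uses the Markov property of the wave.

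Barak and Marwaha (2021) and Thompson, Parekh and Marwaha (2021) simplified the first stage, for maximum cuts in regular graphs of large girth, by rounding explicit finite Gaussian sums. Their bounds approach the constant in (1.1) but do not pass it. Hastings (2021) passes it for large $d$, and Lichev and Mitsche (2023) do so for $d=3$, in each case by adding a correction stage.

Our proof has one stage. We give signs to the edges and let each vertex take the majority sign of its edges. A cut edge must then be outvoted at one of its ends, so it suffices to count minority votes at a single vertex. In the limit, those votes are the signs of $d$ explicit normal random variables. The constant in (1.1) turns out to be the expected number of them that disagree with the sign of their *sum*. The *majority* sign never has more dissenters and sometimes has fewer, which is the strict inequality.

Several ingredients are borrowed. The sum (2.1) below is a linear factor in the sense of Csóka et al. (2015), with the weights used by Lyons (2017, Theorem 4.2). The passage from a nearly balanced cut to a bisection follows Lyons, with a second moment in place of exponential concentration. For maximum cuts and odd $d$, our vote is the median algorithm of Bamas and Esperet (2019), run on Gaussian values instead of vertex identifiers. What we add is the use of this vote for both bisection problems, together with the comparison in Lemma 2.2. Apart from elementary probability, no outside result is used.

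## §2. Majority Votes on Trees

Put $m:=\sqrt{d-1}$. Fix an integer $r\ge1$ and a sign $\eta\in\{\pm1\}$, and put $q:=\eta/m$. The choice $\eta=1$ will produce small bisections and $\eta=-1$ large ones. Given $\tau\colon V\to\{\pm1\}$, call an edge $xy$ **bad** if $\tau(x)\tau(y)\ne\eta$, and let $b(\tau)$ be the number of bad edges.

Let $Z(z)$, $z\in V$, be independent standard normal labels. Define

$$
X(x):=\sum_{z:\ \mathrm{dist}(x,z)\le r}q^{\mathrm{dist}(x,z)}Z(z),
\qquad
v(x,y):=X(x)+\eta X(y)\quad(y\sim x).
\tag{2.1}
$$

The coefficient of $Z(x)$ in $v(x,y)$ is $1+1/m$, so $v(x,y)\neq0$ a.s. The edge $xy$ casts the **vote** $\operatorname{sgn}v(x,y)$ at $x$. Let $\sigma(x)$ be the majority of the votes at $x$, with ties decided by $\operatorname{sgn}Z(x)$.

For a vector $h$ with nonzero entries, let $M(h)$ be the smaller of the number of positive entries and the number of negative entries. Thus $M_x:=M\big((v(x,y))_{y\sim x}\big)$ counts the votes at $x$ that differ from $\sigma(x)$. Since $v(y,x)=\eta\,v(x,y)$, an edge whose votes prevail at both ends is not bad. Therefore

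$$
b(\sigma)\le\sum_{x\in V}M_x.
\tag{2.2}
$$

To describe the votes at a good vertex, let $\xi_1,\dots,\xi_d$ be independent standard normal random variables, and set

$$
H_i:=m\,\xi_i+\sum_{j\ne i}\xi_j,
\qquad
\gamma_d:=\mathbf E\big[M(H_1,\dots,H_d)\big].
$$

**Lemma 2.1.** *If $x$ is $(r+1)$-good, then $\mathbf E[M_x]$ equals a number $\gamma_{d,r}$ that depends only on $d$ and $r$. Moreover, $\gamma_{d,r}\to\gamma_d$ as $r\to\infty$.*

*Proof.* Let $y_1,\dots,y_d$ be the neighbors of $x$. For $1\le k\le r+1$, there are $m^{2k-2}$ vertices at distance $k$ from $x$ that are reached through $y_i$. Let $W_{i,k}$ be $q^k$ times the sum of their labels. The $W_{i,k}$ are independent centered normal variables, independent of $Z(x)$, and all have the same variance $m^{-2}$. Put $B_i:=\sum_{k=1}^rW_{i,k}$.

Every path of length at most $r$ from $y_i$ stays in the tree-like ball about $x$. Moving from $x$ to $y_i$ brings the $i$th branch one step nearer and puts everything else one step farther away. As $\eta/q=m$ and $\eta q=1/m$, we get

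$$
X(x)=Z(x)+\sum_jB_j,
\qquad
\eta X(y_i)=m\,(B_i+W_{i,r+1})+\frac1m\Big(Z(x)+\sum_{j\ne i}(B_j-W_{j,r})\Big).
$$

These formulas show that the law of $M_x$ depends only on $d$ and $r$. Adding them gives

$$
v(x,y_i)=\Big(1+\frac1m\Big)\Big(mB_i+\sum_{j\ne i}B_j\Big)+R_i,
$$

where $R_i$ is centered and its variance does not depend on $r$. The variables $mB_i/\sqrt r$ are independent standard normals. Hence a positive multiple of $(v(x,y_i))_{i\le d}$ converges in law to $H=(H_1,\dots,H_d)$ as $r\to\infty$. The function $M$ is bounded, unchanged by positive scaling, and continuous off the coordinate hyperplanes, which $H$ a.s. avoids. So the expectations converge. ∎

Recall that if $g$ is a standard normal vector and $a,a'$ are nonzero vectors at angle $\theta$, then rotation invariance gives

$$
\mathbf P\big[\langle a,g\rangle\langle a',g\rangle<0\big]=\theta/\pi.
\tag{2.3}
$$

**Lemma 2.2.** *For every $d\ge3$,*

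$$
\gamma_d<\frac d{2\pi}\arccos\rho_d<\frac d4-\frac{\sqrt d}\pi.
$$

*Proof.* Let $S:=\sum_iH_i=(m+d-1)\sum_i\xi_i$, and let $D$ be the number of $i$ with $H_iS<0$. Since $D$ counts either the positive or the negative entries of $H$, we have $M(H)\le D$.

The linear map $\xi\mapsto H$ has eigenvalues $m-1$ and $m+d-1$, both positive, so $H$ has a positive density on $\mathbb R^d$. Thus, with positive probability, $H_1,\dots,H_{d-1}$ are all negative while $S$ is positive. On that event, $M(H)=1<d-1=D$. Therefore $\gamma_d<\mathbf E[D]$.

To compute $\mathbf E[D]$, put $\zeta:=(\xi_2+\dots+\xi_d)/m$, a standard normal variable independent of $\xi_1$. Then $H_1$ and $S$ are positive multiples of $\xi_1+\zeta$ and $\xi_1+m\zeta$, respectively. The angle between $(1,1)$ and $(1,m)$ is $\pi/4-\alpha$, where $\alpha:=\arcsin(1/\sqrt d)$. By (2.3) and symmetry,

$$
\mathbf E[D]=\frac d\pi\Big(\frac\pi4-\alpha\Big).
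$$

This equals $\frac d{2\pi}\arccos\rho_d$ because $\cos(\pi/2-2\alpha)=\sin2\alpha=2m/d=\rho_d$. It is less than $d/4-\sqrt d/\pi$ because $\alpha>1/\sqrt d$. ∎

## §3. Bisections of Finite Graphs

It remains to balance the two sides of $\sigma$. The graphs need not be regular, and their degrees need not be bounded.

**Theorem 3.1.** *Let $d\ge3$. Suppose that the finite graphs $G_n$ have random weak limit $\mathbb T_d$ and that their average degrees tend to $d$. Then*

$$
\mathsf{MinBi}\le\gamma_d<\frac d{2\pi}\arccos\frac{2\sqrt{d-1}}d<\frac d4-\frac{\sqrt d}\pi
$$

*and*

$$
\mathsf{MaxBi}\ge\frac d2-\gamma_d>\frac d{2\pi}\arccos\frac{-2\sqrt{d-1}}d>\frac d4+\frac{\sqrt d}\pi.
$$

*The two arccosine bounds are $0.1622601\ldots$ and $1.3377398\ldots$ when $d=3$, and they are $1/3$ and $5/3$ when $d=4$.*

*Proof.* Fix $\eta$ and $r$, and construct $\sigma$ on $G_n$ as in §2. Write $N:=|V_n|$, which tends to infinity because $G_n$ contains arbitrarily large balls of $\mathbb T_d$. Here "good" will mean $(2r+2)$-good.

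Let $\Delta$ be the sum of the degrees of the vertices that are not good. There are $N-o(N)$ good vertices, each of degree $d$, and the sum of all degrees is $dN+o(N)$. Hence $\Delta=o(N)$. By (2.2) and Lemma 2.1,

$$
\mathbf E[b(\sigma)]\le\gamma_{d,r}N+\Delta.
$$

Let $T:=\sum_x\sigma(x)$. Negating all labels negates $\sigma$, so $\mathbf E[\sigma(x)]=0$ for every $x$. Also, $\sigma(x)$ is determined by the labels within distance $r+1$ of $x$. If $x$ is good, it follows that $\sigma(x)$ is independent of $\sigma(y)$ for all but $C$ vertices $y$, where $C$ is the size of a ball of radius $2r+2$ in $\mathbb T_d$. Consequently $\mathbf E[T^2]\le CN+o(N)\cdot N$, whence $\mathbf E|T|=o(N)$.

Changing the signs of any $\lfloor|T|/2\rfloor$ vertices on the larger side turns $\sigma$ into a bisection $\tau$. These vertices have total degree at most $d|T|/2+\Delta$, so

$$
\mathbf E[b(\tau)]\le\mathbf E[b(\sigma)]+\frac d2\,\mathbf E|T|+\Delta\le\gamma_{d,r}N+o(N).
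$$

Some bisection does at least as well as this average. If $\eta=1$, its size is $b(\tau)$. If $\eta=-1$, its size is $|E_n|-b(\tau)=dN/2-b(\tau)+o(N)$. Letting $n\to\infty$ and then $r\to\infty$ gives $\mathsf{MinBi}\le\gamma_d$ and $\mathsf{MaxBi}\ge d/2-\gamma_d$.

The other inequalities follow from Lemma 2.2 and the identity $\arccos(-\rho_d)=\pi-\arccos\rho_d$. ∎

**Remark 3.2.** When $d=3$, the number $M(H)$ is half the number of pairs $i<j$ with $H_iH_j<0$. Each $H_i$ has variance 4 and each pair has covariance $1+2\sqrt2$. Thus (2.3) yields

$$
\gamma_3=\frac3{2\pi}\arccos\frac{1+2\sqrt2}4=0.14035\ldots,
$$

so that $\mathsf{MinBi}<0.1404$ and $\mathsf{MaxBi}>1.3596$.

The same angle occurs in Csóka et al. (2015), in the density of the local maxima of the wave with negative eigenvalue. For $\eta=-1$, the local extrema of $X$ are exactly the vertices where our vote is unanimous. Slightly better constants are known by other arguments. Gamarnik and Li (2018) obtain $1.36$ for maximum cut, and Lichev and Mitsche (2023) obtain $0.139822$ for minimum bisection of random cubic graphs. Gaspers (2026) uses Gaussian labels to bound the minimum bisection of arbitrary large cubic graphs with a constant below $0.14$.
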